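# Bounded Edit Distance with Affine Gaps and Substitution Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

The *edit distance with affine gaps* is the standard model of biological sequence alignment. Substituting $b$ for $a$ costs $w(a,b)$. Inserting or deleting a block of letters costs an opening penalty $\gamma$ plus $g(a)$ for each letter $a$ of the block.

For strings of total length $n$ at distance $k$, time $O(n+k^2)$ is known in two special cases: costs that do not depend on the letters [Marco-Sola, Moure, Moreto, Espinosa; Bioinformatics'21], [Eizenga & Paten; 2022], and integer metrics with no opening penalty [Wang; 2026]. With both features present, as in protein alignment, the best bound we know of is $O(nk)$.

We present a deterministic $O(n+k^2\log^2 n)$-time algorithm for all integer costs satisfying $w(a,b)\ge|g(a)-g(b)|$, and hence for all integer metrics. If the inequality is strict for $a\ne b$, as it is for BLOSUM62, the time is $O(n+k^2)$. The exponent of $k$ is optimal under SETH. If the inequality may be violated by just one unit, the problem becomes as hard as detecting a triangle in a graph with $\Theta(k)$ vertices.

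## 1 Introduction

The edit distance of two strings is the minimum cost of insertions, deletions, and substitutions that turn one into the other. Biological applications refine it in two ways. Some letters replace each other more readily than others, which is recorded in a *substitution matrix* such as BLOSUM62 [HH92]. Moreover, a single mutation can insert or delete a whole block, so each such *gap* pays an opening penalty. Gotoh [Got82] computes the resulting distance in $O(n^2)$ time. Even for unit costs, a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis (SETH) [BI18].

**Bounded Edit Distance.** Similar strings can be aligned faster. For unit costs, the diagonal-transition method [Ukk85, Mye86, LV88] takes $O(n+k^2)$ time, where $k$ is the distance. This bound has been extended in two directions.

The wavefront algorithm [MMME21] supports affine gaps with one mismatch cost and one extension cost. Eizenga and Paten [EP22] implemented it in $O(n+k^2)$ time.

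The second direction allows letter-dependent costs but no opening penalty. Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [DGHKS23] achieved $O(n+k^5)$ time, which Cassis, Kociumaka, and Wellnitz [CKW23] improved to $\tilde O(n+\sqrt{nk^3})$. For integer costs at most $W$, Gorbachev and Kociumaka [GK25] obtained $\tilde O(n+Wk^2)$. Recently, Wang [Wan26] gave an $O(n+k^2)$-time algorithm for integer metrics.

The last three results rely on structure that an opening penalty destroys. The algorithms of [CKW23, GK25] use planarity, whereas two alignments that cross inside gaps cannot be uncrossed for free. Wang keeps only the furthest among prefix alignments with equal cost and equal *offset* (Section 2), and this rule fails for affine gaps (Example 3.1). To our knowledge, nothing better than Gotoh's algorithm restricted to a band, which takes $O(nk)$ time, has been published for the combined model.

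**Our Results.** A *cost scheme* $(w,g,\gamma)$ consists of integer extension costs $g(a)\ge1$, an integer opening penalty $\gamma\ge1$, and symmetric integer substitution costs with $w(a,a)=0$ and $w(a,b)\ge1$ for $a\neq b$. We call it *Lipschitz* if $w(a,b)\ge|g(a)-g(b)|$ for all $a\ne b$, and *strictly Lipschitz* if all these inequalities are strict. Every integer metric on the alphabet extended with a gap symbol is Lipschitz.

**Theorem 1.1.** *There is a deterministic algorithm that, given strings $X,Y$ of total length $n$ and oracle access to a Lipschitz cost scheme, computes their distance $k$ and an optimal alignment in $O(n+k^2\log^2 n)$ time.*

**Theorem 1.2.** *For strictly Lipschitz cost schemes, there is a deterministic algorithm for the same task that takes $O(n+k^2)$ time.*

Neither bound depends on $\gamma$, the largest cost, or the alphabet size. Under SETH, the exponent of $k$ cannot be improved (Proposition 6.1).

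These theorems cover the usual scoring model through the classical conversion of scores to costs [SWF81]. Given a symmetric integer matrix $s$ and a penalty $o+e\ell$ for gaps of length $\ell$, set
$$g(a)=s(a,a)+2e,\qquad w(a,b)=s(a,a)+s(b,b)-2s(a,b),\qquad \gamma=2o.$$
An alignment of score $S$ then has cost $\sum_i s(X[i],X[i])+\sum_j s(Y[j],Y[j])-2S$. The strict Lipschitz condition becomes $s(a,b)<\min\{s(a,a),s(b,b)\}$. It holds for BLOSUM62 on the 20 standard amino acids, where diagonal entries are at least 4 and all others are at most 3.

Without an opening penalty, all costs bounded by a constant admit $\tilde O(n+k^2)$ time [GK25]. With affine gaps, this is unlikely.

**Theorem 1.3.** *Given an $N$-vertex graph, one can construct in $O(N^2)$ time two strings of length $O(N^2)$ at distance $O(N)$, a cost scheme, and a threshold such that the distance is at most the threshold if and only if the graph has a triangle. The alphabet has size $O(N)$, all costs are at most $9$, the opening penalty is $1$, and $w(a,b)\ge|g(a)-g(b)|-1$ for all $a,b$.*

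Thus, $O(n+k^c)$ time with $c\geq 2$ for such schemes would give triangle detection in $O(N^c)$ time. In particular, a combinatorial algorithm with $c<3$ would refute the Boolean Matrix Multiplication conjecture [VW18].

Our algorithms rest on a dominance rule with slack $\gamma$: some optimal alignment never falls behind a prefix alignment that is cheaper by a margin of $\gamma$. Many prefix alignments with the same cost and offset may survive this rule. For strictly Lipschitz costs, an amortized argument shows that only $O(k^2)$ survive in total (Section 3). In the general Lipschitz case, we skip long series of substitutions using sums of costs along diagonals. We compute these sums for repetitive strings (Section 4) and reduce arbitrary strings to repetitive ones (Section 5).

**Related Work.** The offset was used in approximation algorithms by Mader, Tavasoli, and Wang [MTW26] and by Das, Kipouridis, and Kociumaka [DKK26]. Wang [Wan26] was the first to index an exact algorithm by it. Section 5 adapts the divide-and-conquer method of [CKW23], and Theorem 1.3 borrows their idea of selecting one of many subinstances through a shift by one block. Without opening penalties, bounded weighted edit distance has also been studied in the dynamic [BGK25] and approximate [Gor26] settings.

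## 2 Preliminaries

We work in the word RAM. Letters are integers bounded by a polynomial in $n$, and each cost fits in a word and is available in constant time. Strings are indexed from $0$, and $g(Z)$ denotes the total extension cost of a string $Z$.

**Definition 2.1 (Alignment graph).** The vertices are the pairs $(i,j)\in[0..|X|]\times[0..|Y|]$. Such a vertex lies in *row* $i$, in *column* $j$, and on *diagonal* $j-i$. The edges are:

- *diagonal edges* $(i,j)\to(i+1,j+1)$ of cost $w(X[i],Y[j])$, called *matches* if $X[i]=Y[j]$ and *substitutions* otherwise;
- *deletions* $(i,j)\to(i',j)$ of cost $\gamma+g(X[i..i'))$, for $i<i'$;
- *insertions* $(i,j)\to(i,j')$ of cost $\gamma+g(Y[j..j'))$, for $j<j'$.

Deletions and insertions are *gaps*, and all edges other than matches are *edits*. An *alignment* is a path from the *origin* $(0,0)$ to the *target* $(|X|,|Y|)$. The distance $k$ is the minimum cost of an alignment.

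We write $D(v)$ for the distance from the origin to $v$, and $u\le v$ for the coordinatewise order. An alignment of cost at most $t$ has at most $t$ edits, leaves at most $t$ letters of each string unmatched, and stays on diagonals $[-t..t]$.

The *offset* of a vertex is $\varphi(i,j)=g(X[0..i))-g(Y[0..j))$. We put $\delta(u,v)=|\varphi(u)-\varphi(v)|$. The following properties are immediate from the definitions.

**Fact 2.2.**

1. *Each row and each column has at most one vertex of a given offset. Of two distinct vertices with equal offsets, one is further than the other in both coordinates.*
2. *Matches preserve the offset, and a gap $u\to v$ costs exactly $\gamma+\delta(u,v)$.*
3. *For Lipschitz costs, a path from $u$ to $v$ with $h$ gaps costs at least $\delta(u,v)+h\gamma$. In particular, $|\varphi(v)|\le D(v)$.*

Let $\mathrm{slide}(v)$ be the vertex reached from $v$ by following matches as long as possible. After $O(n)$-time preprocessing, forward and backward longest common extension queries take constant time [KSB06, BF00], and so does $\mathrm{slide}$. We also store the prefix sums of $g$. All running times below exclude this preprocessing, which serves all fragments of the input at once. Costs are Lipschitz in Sections 3–5.

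## 3 $O(n+k^2)$-Time Algorithm

**Example 3.1.** Let $g(a)=1$, $g(b)=w(a,b)=\gamma=2$, $X=aab$, and $Y=baa$. The vertices $(0,0)$ and $(2,1)$ both have offset $0$. Reaching the target costs $4$ from the former but $5$ from the latter. So the further of two vertices with the same offset may be the worse one.

### 3.1 The Canonical Alignment

An edge $u\to v$ is *tight* if its cost is $D(v)-D(u)$. We trace tight edges back from the target, choosing a gap whenever some gap into the current vertex is tight. This yields an optimal alignment $P$, which we call *canonical*.

We say that $u$ *overtakes* $v$ if $u\not\le v$ and $D(u)+\gamma+\delta(u,v)\le D(v)$. As in [Wan26], the next proof looks at the point where an alignment first passes $u$.

**Lemma 3.2.** *No vertex of $P$ is overtaken.*

*Proof.* Suppose that $u$ overtakes a vertex $v$ of $P$. Let $p\to p'$ be the first edge of $P$ with $u\le p'$. Then $p$ is $v$ or comes after $v$. Moreover, $p'\ne u$, because $D(p')\ge D(v)>D(u)$.

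First, suppose that $p'$ shares a row or a column with $u$. Then $u\to p'$ is a gap, and Fact 2.2 gives
$$D(p')\le D(u)+\gamma+\delta(u,p')\le D(v)+\delta(v,p')\le D(p').$$
Hence, the gap $u\to p'$ is tight, so $P$ enters $p'$ by a gap. But then the last inequality is strict by Fact 2.2(3), a contradiction.

Otherwise, $p'$ exceeds $u$ in both coordinates, so $p\to p'$ is a gap. By symmetry, assume that it is a deletion. Let $q$ be the vertex in the row of $u$ and the column of $p$. Then $\varphi(p)<\varphi(q)<\min\{\varphi(u),\varphi(p')\}$. The two gaps $u\to q\to p'$ give
$$D(p')\le D(u)+2\gamma+\varphi(u)+\varphi(p')-2\varphi(q).$$
On the other hand, $D(p)\ge D(v)+\delta(v,p)\ge D(u)+\gamma+\delta(u,p)$. Since $p\to p'$ is tight,
$$D(p')\ge D(u)+2\gamma+\varphi(u)+\varphi(p')-2\varphi(p).$$
These two bounds contradict $\varphi(p)<\varphi(q)$. ∎

**Corollary 3.3.** *If $x\to y$ is a gap of $P$ and $D(u)+\delta(u,x)\le D(x)$, then $u\le y$. Moreover, from each of its vertices $v$, the alignment $P$ follows matches until $\mathrm{slide}(v)$.*

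*Proof.* We have $D(u)+\gamma+\delta(u,y)\le D(x)+\gamma+\delta(x,y)=D(y)$, so Lemma 3.2 gives $u\le y$. If a match leaves $x$, then $u=x+(1,1)$ satisfies the assumption but not the conclusion. Thus, no gap of $P$ starts at such a vertex. ∎

### 3.2 Propagating Gaps

Both of our algorithms take a threshold $t$ and run in rounds $c=0,\dots,t$. In round $c$, they *accept* some *states* $(v,c)$, always with $D(v)\le c$. They stop when they accept the target. Anything that leaves the grid or costs more than $t$ is dropped, so all offsets lie in $[-t..t]$.

**Tables.** Let $I[c,f]$ be the maximum row of $u$ over the accepted states $(u,c_u)$ with $c_u+|\varphi(u)-f|\le c$. It is $-\infty$ if there are none, in particular for $c<0$ or $|f|>t$. The same maximum restricted to $c_u<c$ equals
$$\bar I[c,f]=\max\{I[c-1,f-1],\ I[c-1,f],\ I[c-1,f+1]\}.$$
We obtain $I[c,f]$ from $\bar I[c,f]$ and the states of offset $f$ accepted in round $c$. The tables $J$ and $\bar J$ are defined in the same way for columns.

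**Open gaps.** As in [Got82, MMME21], gaps grow one letter at a time. An accepted state $(u,c_u)$ is the *source* of an *open deletion* at $u+(1,0)$ and of an *open insertion* at $u+(0,1)$. An open gap at $z$ with this source has cost $c_u+\gamma+\delta(u,z)$.

At the start of round $c$, for each offset and each of the two directions, we keep only one furthest open gap of cost $c$. If it is at $z$, we report the *landing* $(z,c)$ and prolong the gap by one letter.

There are $O(t^2)$ landings. The tables and the open gaps take $O(t^2)$ time, plus constant time per accepted state.

**Lemma 3.4.** *Let $x\to y$ be a gap of $P$ with $D(y)\le t$. If $(x,D(x))$ is accepted, then $(y,D(y))$ is a landing.*

*Proof.* By symmetry, consider a deletion. We show by induction that, for each vertex $z$ with $x\le z\le y$ and $z\ne x$, an open deletion at $z$ of cost $c=D(x)+\gamma+\delta(x,z)$ is kept.

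Such an open deletion is created, either by $x$ or from the previous one. Suppose that it loses to one at a further vertex of the same offset, with source $(u,c_u)$. By Fact 2.2(1), the column of $u$ exceeds that of $y$. Moreover,
$$D(u)+\gamma+\delta(u,y)\le c_u+\gamma+\delta(u,z)+\delta(z,y)=c+\delta(z,y)=D(y).$$
So $u$ overtakes $y$, contrary to Lemma 3.2. ∎

### 3.3 Our Algorithm

Assume now that the costs are strictly Lipschitz. The *candidates* of round $c$ are the origin (if $c=0$), the landings of cost $c$, and the candidates of cost $c$ created below.

For each candidate $(v',c)$, we compute $v=\mathrm{slide}(v')$ and reject the candidate if

- **(R1)** a state with vertex $v$ has already been accepted, or
- **(R2)** $\mathrm{row}(v)<I[c-\gamma,\varphi(v)]$ or $\mathrm{col}(v)<J[c-\gamma,\varphi(v)]$.

Otherwise, we accept $(v,c)$. If a diagonal edge leaves $v$, it is a substitution of some cost $c'\ge1$, and we create the candidate $(v+(1,1),c+c')$.

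**Lemma 3.5.** *If $k\le t$, then the target is accepted with cost $k$.*

*Proof.* Let $v'$ be the origin or the head of an edit of $P$. We show by induction along $P$ that $(v',D(v'))$ is a candidate and that $(v,D(v))$ is accepted, where $v=\mathrm{slide}(v')$.

By Corollary 3.3, $v$ lies on $P$ and $D(v)=D(v')$. Rule (R2) cannot apply, since it would exhibit a vertex overtaking $v$. If (R1) applies, then $v$ was accepted with cost at most $D(v)$, and hence exactly $D(v)$. The next edge of $P$, if any, is a substitution or a gap. Its head becomes a candidate with the right cost, by construction or by Lemma 3.4. ∎

It remains to count the accepted states. Intuitively, a landing has already used up the slack $\gamma$ allowed by (R2), and every substitution uses one more unit. Slack is regained only when cheaper states are left behind, and this happens $O(t)$ times per offset.

**Lemma 3.6.** *The algorithm accepts $O(t^2)$ states.*

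*Proof.* Each accepted state creates at most one candidate by a substitution. The accepted states therefore split into *chains*, each starting from the origin or from a landing. The chain of the origin has at most $t+1$ states. We count the states in chains that start from insertions. Deletions are symmetric, with columns in place of rows.

Define
$$E_i(f)=\min\Big(\{t+1\}\cup\{c_u+|\varphi(u)-f| : (u,c_u)\text{ is accepted and }\mathrm{row}(u)\ge i\}\Big).$$
This value lies in $[0..t+1]$, is non-decreasing in $i$, and satisfies $|E_i(f)-E_i(f')|\le|f-f'|$.

Consider a state $s=(v,c)$ accepted from a candidate $(v',c)$. Let $f=\varphi(v)=\varphi(v')$, and put
$$\mathrm{in}(s)=c-E_{\mathrm{row}(v')}(f),\qquad \mathrm{out}(s)=c-E_{\mathrm{row}(v)+1}(f),\qquad \Delta(s)=\mathrm{in}(s)-\mathrm{out}(s)\ge0.$$
A chain $s_0,\dots,s_m$ that starts from an insertion has three properties.

1. $\mathrm{in}(s_0)\ge\gamma$, because the source of the insertion lies in the row of its landing.
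2. $\mathrm{in}(s_{h+1})\ge\mathrm{out}(s_h)+1$. Indeed, both values refer to the same function $E_i$, and the cost of the substitution exceeds the absolute change of offset by at least $1$.
3. $\mathrm{out}(s_m)\le\gamma-1$, because otherwise (R2) would have rejected $s_m$.

Summing these inequalities gives $m+1\le\sum_h\Delta(s_h)$.

Now fix an offset $f$. The intervals $[\mathrm{row}(v')..\mathrm{row}(v)]$ of the accepted states with offset $f$ are pairwise disjoint. Otherwise, by Fact 2.2(1), two of the underlying runs of matches would share a vertex and hence end at the same vertex, contrary to (R1). By monotonicity of $E_i(f)$, the values $\Delta(s)$ of these states sum to at most $t+1$. Thus, the chains under consideration contain at most $(2t+1)(t+1)$ states. ∎

*Proof of Theorem 1.2.* There are $O(t^2)$ candidates, and each takes constant time. For (R1), we use a lazily initialized table indexed by row and offset [AHU74, Exercise 2.12]. We try $t=1,2,4,\dots$ until the target is accepted. By Lemma 3.5 and the invariant $D(v)\le c$, it is then accepted with cost $k$. Back pointers give an optimal alignment as a list of edits. The total time after preprocessing is $O(k^2+1)$. ∎

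The lazy table reserves $O(nk)$ addresses but touches only $O(k^2)$. With hashing instead, the space is $O(n+k^2)$ and the time bound holds in expectation.

## 4 Algorithm for Repetitive Inputs

If $w(a,b)=|g(a)-g(b)|$ is allowed, a substitution may use no slack, and the proof of Lemma 3.6 fails. We therefore stop following substitutions one by one.

A *diagonal oracle* for threshold $t$ takes a vertex $z$ on a diagonal in $[-t..t]$. It returns the total cost $S(z)$ of the edges of that diagonal that precede $z$.

**Probing.** We keep the tables and open gaps of Section 3.2. Round $c$ proceeds as follows.

1. For each landing $(y,c)$, and for the origin if $c=0$, *record* $(y,c)$ and accept $(\mathrm{slide}(y),c)$.
2. For each $f\in[-t..t]$, *probe* the at most four vertices of offset $f$ in rows $\bar I[c,f]$ and $\bar I[c,f]+1$ and in columns $\bar J[c,f]$ and $\bar J[c,f]+1$.
3. A probe $z$ *succeeds* if some recorded $(y,c_y)$ on the same diagonal satisfies $y\le z$ and $c_y+S(z)-S(y)\le c$. In that case, accept $(\mathrm{slide}(z),c)$.

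**Lemma 4.1.** *If $k\le t$ and the oracle answers in $O(\log n)$ time, this algorithm finds an optimal alignment, as a list of gaps, in $O(t^2\log n)$ time.*

**Building the Oracle.** A non-empty fragment $X[a..b)$ is a *$\tau$-phrase* if $b-a=1$ or $X[a..b)=X[a-p..b-p)$ for some *shift* $p\in[1..\min(\tau,a)]$. A *$\tau$-parsing* of a fragment is a partition into $\tau$-phrases. Every non-empty subfragment of a $\tau$-phrase is a $\tau$-phrase.

**Lemma 4.2.** *Given the edits of an alignment of cost at most $t$ and a $2t$-parsing of $X$ with $O(t)$ phrases, one can build a diagonal oracle with query time $O(\log n)$ in $O(t^2\log n)$ time.*

Both lemmas are proved in Appendix A.

## 5 Reduction to Repetitive Inputs

Two cheap alignments can avoid each other only where the input is repetitive. The next lemma is a counterpart of the self-edit distance argument of [CKW23].

**Lemma 5.1.** *Let $A$ and $C$ be alignments of cost at most $t\ge1$ with no common vertex in rows $[l..r)$. Then $X[l..r)$ has a $2t$-parsing with at most $9t$ phrases.*

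Consequently, optimizing an alignment inside one repetitive window reveals a vertex of a globally optimal alignment.

**Lemma 5.2.** *Suppose that we are given the edits of an alignment of cost at most $t$, where $t\ge1$ and $|X|>10t$. In $O(t^2\log n)$ time, one can find a vertex $z$ of an optimal alignment with $0.4|X|\le\mathrm{row}(z)\le0.6|X|$.*

The proofs are in Appendix B.

## 6 Lower Bounds

**Proposition 6.1.** *Unless SETH fails, there is no $O(n+k^{2-\varepsilon})$-time algorithm for any $\varepsilon>0$, even for a fixed strictly Lipschitz scheme over a fixed alphabet.*

*Proof.* Let $g\equiv2$, $\gamma=1$, and $w(a,b)=7$ for $a\ne b$. Optimal alignments have no substitutions, since two one-letter gaps cost $6$. Given two strings, form $X$ by placing a fresh letter $\#$ before, between, and after the letters of the first. Form $Y$ from the second in the same way, using another fresh letter.

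An alignment with $\ell$ matches and no substitutions needs $2(\ell+1)$ gaps, and this many suffice. Its cost is then $2(|X|+|Y|)+2-2\ell$. So the distance, which is $O(n)$, determines the length of a longest common subsequence. Under SETH, this length cannot be computed in strongly subquadratic time over a fixed alphabet [ABV15, BK15]. ∎

For Theorem 1.3, we build $X$ from $N$ nearly identical blocks and $Y$ from $N+1$ such blocks. An alignment has to skip one block of $Y$. Substitutions that violate the Lipschitz condition reward it for aligning the first half of some block of $X$ with the second half of a block of $Y$. There, the opening penalties test whether a particular vertex lies in a triangle. Appendix C gives the construction and the proof.

## 7 Summary

*Proof of Theorem 1.1.* We use a recursive procedure on pairs of fragments. Consider a call on fragments $X,Y$ at distance $k'$.

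Increase $w(a,b)$ by one for all $a\ne b$. The new scheme is strictly Lipschitz, and the cost of any alignment at most doubles. The algorithm of Theorem 1.2 therefore gives, in $O(k'^2+1)$ time, an alignment whose modified cost $t$ satisfies $k'\le t\le2k'$. Its original cost is at most $t$.

If $t=0$, the fragments are equal. If $|X|\le10t$, then $|Y|\le11t$, and we run Gotoh's algorithm in $O(t^2)$ time. Otherwise, we find a vertex $z$ using Lemma 5.2, recurse on the two sides of $z$, and concatenate the results. Since $z$ lies on an optimal alignment, the result is optimal, and the two subproblems have distances summing to $k'$.

The recursion has depth $O(\log n)$, and the distances at each level sum to at most $k$. A call at distance $k'>0$ takes $O(k'^2\log n)$ time outside its recursive calls. A call at distance zero takes constant time and is charged to its parent. Each level thus takes $O(k^2\log n)$ time. Including preprocessing, the total is $O(n+k^2\log^2n)$. ∎

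## A Algorithm for Repetitive Inputs: Details

*Proof of Lemma 4.1.* Every accepted state $(v,c)$ comes from a path of cost at most $c$. We can recover this path through pointers to recorded landings and their sources.

There are $O(t^2)$ landings and probes. A probed vertex is located by binary search in the prefix sums of $g$. It is ignored if its diagonal lies outside $[-t..t]$. For each diagonal, we store the values $c_y-S(y)$ of the recorded pairs in a balanced search tree keyed by row, with subtree minima. Each landing and each probe then takes $O(\log n)$ time.

For correctness, cut $P$ at its gaps into diagonal segments. Consider a segment from $y$ to $x$ such that $(y,D(y))$ is recorded. We show that $(x,D(x))$ is accepted. By Lemma 3.4 and induction over the segments, the target is then accepted with cost $k$.

Assume that $x$ is the target or is followed by a deletion. The case of an insertion is symmetric, with rows in place of columns.

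Substitutions split the segment into runs of matches $\rho_0,\dots,\rho_m$, some possibly single vertices. All vertices of $\rho_h$ have the same distance $c_h$ and the same offset $f_h$. By Corollary 3.3, they all slide to the last vertex $v_h$ of $\rho_h$. We prove by induction that
$$J[c_h,f_h]\ge\mathrm{col}(v_h).$$
For $h=0$, step 1 accepts $(v_0,c_0)$. For $h\ge1$, let $j=\bar J[c_h,f_h]$. Since $c_h-c_{h-1}\ge\max\{1,|f_h-f_{h-1}|\}$, we have
$$j\ge J[c_{h-1},f_{h-1}]\ge\mathrm{col}(v_{h-1}).$$
So $\rho_h$ begins in column at most $j+1$. There are two cases.

- If $j>\mathrm{col}(v_h)$, the claimed inequality holds.
- If $j\le\mathrm{col}(v_h)$, then $\rho_h$ has a vertex in column $j$ or $j+1$. This vertex is probed in round $c_h$, and the probe succeeds because of $y$. Hence, $(v_h,c_h)$ is accepted, and the inequality holds again.

Finally, the first case cannot occur for $h=m$. It would give a vertex $u$ with $D(u)+\delta(u,x)\le D(x)$ and $\mathrm{col}(u)>\mathrm{col}(x)$. This is impossible if $x$ is the target, and it contradicts Corollary 3.3 if a deletion follows $x$. So $(x,D(x))=(v_m,c_m)$ is accepted. ∎

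*Proof of Lemma 4.2.* We store sequences of numbers as persistent AVL trees, that is, as AVL grammars [Ryt03], with lengths and sums at the nodes. Concatenation, extraction of a fragment, and prefix sums take $O(\log n)$ time. Joining a tree with itself takes constant time, so repeated doubling extends a sequence periodically in $O(\log n)$ time.

For $d\in[0..2t]$ and $i\in[0..|X|)$, define $W_d[i]=w(X[i-d],X[i])$ if $i\ge d$, and $W_d[i]=0$ otherwise. We build all these sequences phrase by phrase. A one-letter phrase appends one number to each of them.

For a phrase $X[a..b)$ with shift $p$, we process $d$ in increasing order and use $X[i]=X[i-p]$ for $i\in[a..b)$.

- If $d\ge p$, then $W_d[a..b)=W_{d-p}[a-p..b-p)$, which is already available.
- If $d<p$ and $i<a+d$, then $W_d[i]=W_{p-d}[i-d]$ by symmetry of $w$. These entries are available because $i-d<a$.
- If $d<p$ and $i\ge a+d$, then both $i$ and $i-d$ lie in the phrase, so $W_d[i]=W_d[i-p]$. This is a periodic extension.

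Each of the $O(t^2)$ pairs of a phrase and a value $d$ needs $O(1)$ tree operations.

The given alignment partitions $Y$ into $O(t)$ pieces. Each piece is a single letter or satisfies $Y[j]=X[j-e]$ throughout, for some $e\in[-t..t]$. In the latter case, the edge of diagonal $d\in[-t..t]$ that consumes $Y[j]$ costs
$$w(X[j-d],X[j-e])=W_{|d-e|}[j-\min(d,e)].$$
So the edge costs along each diagonal form a concatenation of $O(t)$ single numbers and fragments of the stored sequences. We build these $2t+1$ concatenations in $O(t^2\log n)$ time and answer oracle queries by prefix sums. ∎

## B Reduction to Repetitive Inputs: Details

*Proof of Lemma 5.1.* At most $2t$ letters of $X[l..r)$ are unmatched by $A$ or by $C$. We make them one-letter phrases. The edits of $A$ and $C$ cut the remaining letters into at most $2t+1$ fragments, along each of which both alignments follow uninterrupted runs of matches.

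On such a fragment $X[a..b)$, the two alignments use distinct diagonals $d_A$ and $d_C$. Suppose that $d_A<d_C$, and consider the copy $Y[a+d_A..b+d_A)$ of the fragment. Split this copy into letters unmatched by $C$ and maximal pieces covered by one run of matches of $C$.

Suppose that $C$ matches $Y[i+d_A]$ with $X[i']$. Then $X[i']=X[i]$. Moreover, $i'<i$, because $C$ matches $X[i]$ further to the right. The difference $i-i'$ is at most $2t$ and is constant on each piece. So the splitting induces a $2t$-parsing of $X[a..b)$.

The copies of the fragments with $d_A<d_C$ are disjoint in $Y$. Hence, $C$ contributes at most $t$ unmatched letters to them, and its edits add at most $t$ pieces. The case $d_C<d_A$ is symmetric. In total, there are at most $2t+(2t+1)+4t\le9t$ phrases. ∎

*Proof of Lemma 5.2.* Let $B$ be the given alignment, and let $m=\lfloor|X|/2\rfloor$. Starting from position $m$ and moving left, take the longest possible $2t$-phrase $9t+1$ times, stopping early at position $0$. Let $l$ be the position reached. Define $r$ in the same way by moving right. Each step tries at most $2t$ shifts with extension queries, so this takes $O(t^2)$ time.

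Since phrases are closed under taking subfragments, greedy parsing is optimal. Thus, either $l=0$ or $X[l..m)$ has no $2t$-parsing with at most $9t$ phrases. Likewise, either $r=|X|$ or $X[m..r)$ has no such parsing.

Choose two vertices of $B$:

- $s$ is the last vertex in a row at most $l-2t$, or the origin if there is none;
- $s'$ is the target if $r=|X|$, and the first vertex in a row at least $r$ otherwise.

Each edge of $B$ spans at most $t$ rows. So the fragment of $X$ between $s$ and $s'$ extends $X[l..r)$ by $O(t)$ letters, and it contains the earlier copies of all the phrases found. As a string on its own, it therefore has a $2t$-parsing with $O(t)$ phrases.

Lemmas 4.2 and 4.1 now give a shortest path from $s$ to $s'$ in $O(t^2\log n)$ time. Substituting this path into $B$ yields an alignment $C$ of cost at most $t$. We return the first vertex $z$ of $C$ in a row at least $m$. Its row is in $[m..m+t)$, which gives the required bounds.

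Let $A$ be an optimal alignment; its cost is at most $t$. If $l=0$, let $v_1$ be the origin. Otherwise, Lemma 5.1 gives a common vertex $v_1$ of $A$ and $C$ in rows $[l..m)$. Similarly, let $v_2$ be the target if $r=|X|$, and a common vertex in rows $[m..r)$ otherwise.

The vertices $s,v_1,z,v_2,s'$ appear on $C$ in this order, possibly with repetitions. Hence, the part of $C$ from $v_1$ to $v_2$ is a shortest path. Substituting it into $A$ gives an optimal alignment through $z$. ∎

## C Lower Bounds: Details

*Proof of Theorem 1.3.* By taking three copies of the vertex set, we may assume that the graph is tripartite, with parts $\{a_i\}$, $\{b_j\}$, and $\{c_r\}$ indexed by $[1..N]$. We add isolated vertices $a_0,a_{N+1},b_0,b_{N+1}$.

**Construction.** Let $M=4N+13$ and $Z=8M+4N+10$. Let $L,L',H,H'$ be strings of length $M$, and let $K$ be a string of length $Z+2N$. All letters of these five strings are fresh and pairwise distinct. Using further fresh letters, define
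$$U=a_0a_0'\cdots a_{N+1}a_{N+1}',\qquad V=b_0b_0'\cdots b_{N+1}b_{N+1}',$$
$$X_r=L\,U\,x_r\,L'\;H\,x_*\,V\,H',\qquad Y_r=L\,U\,y_*\,L'\;H\,y_r\,V\,H',$$
$$X=KX_1K\cdots KX_NK,\qquad Y=KY_1K\cdots KY_{N+1}K.$$
Set $\gamma=1$. Set $g=3$ on the letters of $H$ and $H'$, and $g=1$ elsewhere, so that $g(X_r)=g(Y_r)=Z$. The following pairs have substitution cost $1$:

1. $\{x_r,y_*\}$ and $\{x_*,y_r\}$ for all $r$;
2. $\{L[p],H[p]\}$ and $\{L'[p],H'[p]\}$ for all $p$;
3. $\{a_i,y_r\}$ if $a_ic_r$ is an edge, $\{a_i',b_j\}$ if $a_ib_j$ is an edge, and $\{x_r,b_j'\}$ if $b_jc_r$ is an edge.

All other substitutions cost $9$. Two one-letter gaps cost at most $8$, so we only consider alignments without these substitutions. With $\Gamma=|K|+Z$, the threshold is
$$k^*=2N+\Gamma-M-1.$$
The claimed bounds on the lengths, the alphabet, and the costs are immediate.

**Isolating one block.** Aligning each $X_r$ with $Y_r$ letter by letter and inserting $Y_{N+1}K$ costs $2N+\Gamma+1=2|K|+1$. So the distance is $O(N)$ and less than $3|K|$.

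A letter of $K$ occurs $N+1$ times in $X$ and $N+2$ times in $Y$, and it is never substituted. If one of its copies in $X$ is unmatched, then at least three copies lie in gaps. Hence, an optimal alignment matches all copies in $X$ of some letter $K[p]$. Exactly one copy in $Y$ is skipped. Write $K=K_1\,K[p]\,K_2$.

These matches cut the alignment into independent parts. A part containing a block $X_r$ costs at least $2$, since $x_r$ and $x_*$ do not occur in $Y$. Cost $2$ is attainable if the part does not contain the skipped copy.

If the skipped copy is the first or the last one, the corresponding end part costs at least $\Gamma$, and the total exceeds $k^*$. Otherwise, for some $r\in[1..N]$, one part aligns
$$\hat X=K_2X_rK_1\quad\text{with}\quad \hat Y=K_2Y_rKY_{r+1}K_1,$$
and the other parts optimally cost $2(N-1)$ in total. It therefore suffices to prove the following claim.

**Claim.** *The distance between $\hat X$ and $\hat Y$ is at most $\Gamma+1-M$ if and only if $c_r$ lies in a triangle.*

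Define the *gain* of an aligned pair $(x,y)$ as $g(x)+g(y)-w(x,y)$. It is $2g(x)$ for a match, $3$ for pairs of type 2, and $1$ for pairs of types 1 and 3. Give each letter $x$ of $\hat X$ the *quota* $2g(x)$, except that $x_r$ and $x_*$ get quota $1$.

The *surplus* of an alignment is its total gain, minus its number of gaps, minus the total quota $2g(\hat X)-2$. Since $g(\hat Y)-g(\hat X)=\Gamma$, the cost equals $\Gamma+2$ minus the surplus. We must show that surplus at least $M+1$ is attainable exactly when $c_r$ lies in a triangle.

A letter of $\hat X$ gains more than its quota only if it belongs to $L$ or $L'$ and is aligned with a letter of $H$ or $H'$. It then exceeds its quota by one, and we call it *boosted*. The total quota of $Ux_r$ is $4N+9$.

*From a triangle to an alignment.* Let $a_ib_jc_r$ be a triangle. Proceed as follows.

1. Match $K_2$, insert $LUy_*L'$, and align $L$ with $H$.
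2. Align $Ux_r$ with $y_rV$ using the pairs $(a_i,y_r)$, $(a_i',b_j)$, $(x_r,b_j')$ and four gaps.
3. Align $L'$ with $H'$, and insert $KLUy_*L'$.
4. Align the remainders letter by letter.

The surplus is $2M-(4N+9)+3-6=M+1$.

*From an alignment to a triangle.* Suppose that the surplus is at least $M+1$. Then both $L$ and $L'$ contain boosted letters.

If a boosted letter of $L'$ were aligned into $Y_{r+1}$, no letter of the copy of $H$ in $\hat X$ could be aligned. The surplus would then be at most $2M-6M<0$. So all boosted letters are aligned into $Y_r$, and hence on diagonal $2M+2N+5$. This diagonal contains neither the origin nor the target. There is therefore a gap before the first boosted letter and another after the last one.

Consider the *middle* part, strictly between the last boosted letter of $L$ and the first boosted letter of $L'$. It aligns only pairs of type 3, in this order:

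- $q_1\le1$ pairs of the form $(a_i,y_r)$;
- $q_2$ pairs of the form $(a_i',b_j)$;
- $q_3\le1$ pairs of the form $(x_r,b_j')$.

These $q=q_1+q_2+q_3$ pairs delimit $q+1$ stretches. The letters of the isolated vertices are not aligned here. So every stretch needs both a deletion and an insertion, with four possible exceptions:

- (i) no insertion is needed before $(a_i,y_r)$;
- (ii) no deletion is needed after $(x_r,b_j')$;
- (iii) no deletion is needed between $(a_i,y_r)$ and $(a_i',b_j)$, with the same $i$;
- (iv) no insertion is needed between $(a_i',b_j)$ and $(x_r,b_j')$, with the same $j$.

Let $e\le2$ count the exceptions (iii) and (iv) that occur. The gain of the middle part minus its number of gaps is at most
$$q-\big(2(q+1)-q_1-q_3-e\big)=e-q_2-2.$$
Hence, the surplus is at most
$$2M-(4N+9)-2+(e-q_2-2)=M+e-q_2.$$
It follows that $e>q_2$. Since $e>0$ requires $q_2\ge1$, we get $e=2$ and $q_2=1$. The three aligned pairs are then $(a_i,y_r)$, $(a_i',b_j)$, and $(x_r,b_j')$ for the same $i$ and $j$. So $a_ib_jc_r$ is a triangle. This proves the claim and the theorem. ∎
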